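\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,a4wide}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\Sp{\mathbb{S}}
\newcommand\CP{\mathbb{C}P}
\newcommand\cok{\operatorname{cok}}
\newcommand\Tr{\operatorname{Tr}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Sullivan Conjecture for weighted complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Sullivan Conjecture, proved by Crowley and Nagy for $n=4$ and recently by Hu for all $n\geq3$, classifies $n$-dimensional complete intersections up to diffeomorphism by their total degree, Pontryagin classes and Euler characteristic. We take up the same problem for smooth complete intersections in weighted projective spaces.

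There the conjecture fails for every $n\equiv1$ mod $4$, $n\geq5$, because of the $\alpha$-invariant. We prove that this is the only failure if the total degree is odd or the weights are odd, under a mild splitting condition when $n$ is even. The main step needs no such hypotheses: at each odd prime, the total degree and the Pontryagin classes determine the normal bordism class.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weighted complete intersections and the Sullivan Conjecture}

Let $\C^*$ act on $\C^{n+k+1}$ with positive weights $w_0,\dots,w_{n+k}$, and let $f_1,\dots,f_k$ be weighted homogeneous polynomials of degrees $d_1,\dots,d_k$. Suppose that at each non-zero common zero the differentials $df_i$ are independent and the stabiliser is trivial. The orbits of these zeros form a closed complex $n$-manifold $X$, which we call a \emph{weighted complete intersection}. Ordinary complete intersections have all weights equal to $1$. Cyclic branched covers of $\CP^n$ and their fibre products give further examples.

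Let $x=c_1(\mathcal O_X(1))$. The \emph{total degree} of $X$ is $d=\langle x^n,[X]\rangle=\prod d_i/\prod w_j$. Each Pontryagin class is a multiple $p_ix^{2i}$ with $p_i\in\Z$.

\begin{definition}
The \emph{Sullivan data} of $X$ is $SD(X)=(d,p_1,\dots,p_{\lfloor n/2\rfloor},\chi(X))$. If $n\equiv1$ mod $4$ and $X$ is spin, then $\alpha(X)\in KO_{2n}\cong\Z/2$ is its $\alpha$-invariant. In all other cases we put $\alpha(X)=0$. We say that $X$ \emph{splits} if it has $S^n\times S^n$ as a connected summand.
\end{definition}

Diffeomorphisms and homeomorphisms will preserve orientations. For $n\geq3$ the class $x$ generates $H^2(X)$, so $SD(X)$ and $\alpha(X)$ are diffeomorphism invariants. Our main result is a converse.

\begin{theorem}\label{thm:main}
Let $X$ and $X'$ be weighted complete intersections of dimension $n\geq3$ with $SD(X)=SD(X')$. If $n$ is even, assume that $X$ splits. Suppose that
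\begin{itemize}
\item[(a)] the total degree is odd, or
\item[(b)] all weights of $X$ and $X'$ are odd.
\end{itemize}
Then $X$ and $X'$ are homeomorphic, and they are diffeomorphic if and only if $\alpha(X)=\alpha(X')$. In case \textup{(b)} they are always diffeomorphic.
\end{theorem}

The splitting condition holds whenever the primitive lattice of $X$ is indefinite of rank at least $4$ (Remark \ref{rem:split}). Without it, the conclusion holds after adding one copy of $S^n\times S^n$ to both manifolds. The $\alpha$-invariant cannot be left out:

\begin{theorem}\label{thm:examples}
For every $n\geq5$ with $n\equiv1$ mod $4$, there are infinitely many pairs $X,X'$ of $n$-dimensional weighted complete intersections of odd total degree with $SD(X)=SD(X')$ and $\alpha(X)\neq\alpha(X')$. They are homeomorphic but not diffeomorphic.
\end{theorem}

By theorems of Hitchin \cite{Hi} and Stolz \cite{St}, exactly one member of each pair has a metric of positive scalar curvature.

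\subsection{Background and an application}

The Sullivan Conjecture says that ordinary complete intersections of dimension $n\geq3$ with the same Sullivan data are diffeomorphic. Kreck and Traving \cite[Theorem A]{Kr} proved it when $d$ is divisible by high powers of the small primes. Crowley and Nagy \cite{C-N} proved it for $n=4$, completing work of Fang and Klaus \cite{F-K}. Baraglia \cite{Ba} showed that the Sullivan data of an ordinary complete intersection determines its $\alpha$-invariant. In recent preprints, Shen \cite{Sh} proved the conjecture for $n=5,6$ and in many cases with $n\leq9$, and Hu \cite{Hu} proved it in general.

Theorem \ref{thm:main}\,(b) extends Hu's theorem. (The ordinary complete intersections excluded by the splitting condition have multidegree $(1)$, $(2)$ or $(2,2)$, and for these the conjecture is elementary.) Our proof of (b) uses Hu's result at the prime $2$. None of our other results depends on \cite{Hu}.

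To describe the new difficulty, fix a prime $p$ and define the \emph{$p$-profile} of $X$ to be the sequence
\[
c_b(X)=\#\{i: p^b\mid d_i\}-\#\{j: p^b\mid w_j\},\qquad b\geq1.
\]
Its sum is the $p$-adic valuation $\nu_p(d)$. Equal profiles can be treated by the method of \cite[Section 5]{C-N}; see \cite[Section 2]{Hu}. For ordinary complete intersections with the same Sullivan data, Hu shows that different profiles force $\nu_p(d)$ to be at least about $n/(2p-2)$. This provides half of the Adams filtration needed in the argument of Kreck and Traving. With weights there is no such bound.

\begin{example}
Let $p\neq\ell$ be odd primes. Let $X$ be the fibre product of a $p$-fold cyclic cover of $\CP^n$ branched in degree $pv$ with $\ell$-fold cyclic covers branched in degrees $\ell w_1,\dots,\ell w_k$. Define $X'$ in the same way from $v'=pv$ and $w'_1,\dots,w'_k$. As the two lists vary, the vectors $(\sum_j w_j^i-\sum_j w_j'^{\,i})_{1\leq i\leq n}$ fill out a lattice of rank $n$. So if $v$ is sufficiently divisible, the lists can be chosen to give $X$ and $X'$ the same Chern classes. Then $SD(X)=SD(X')$ and the $p$-profiles differ, although $\nu_p(d)=1$. If for instance $n\equiv3$ mod $4$, then $X$ and $X'$ are diffeomorphic by Theorem \ref{thm:main}.
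\end{example}

\subsection{The outline of the proof of Theorem \ref{thm:main}}

The stable normal bundle of $X$ is pulled back from a bundle $\xi_X$ over $\CP^\infty$, and $X$ has a normal bordism class $[X]\in\pi_{2n}((\CP^n)^{\xi_X})$. Modified surgery reduces the classification to a comparison of these classes. Most of the paper is devoted to the following statement.

\begin{theorem}\label{thm:odd}
Let $X$ and $X'$ be any weighted complete intersections of dimension $n$ with the same total degree and Pontryagin classes, and let $p$ be an odd prime. Then $\xi_X$ and $\xi_{X'}$ are $p$-locally isomorphic over $\CP^n$, and $[X]=[X']$ $p$-locally.
\end{theorem}

Let $L$ be the hyperplane bundle, and let $\tau_b$ be the $p$-th power map from $L^{p^{b-1}}$ to $L^{p^b}$. Up to an invertible factor, $[X]$ is given by the monomial $\prod\tau_b^{c_b(X)}$ in the twisted stable cohomotopy of $\CP^n$. So we have to prove relations between such monomials.

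The class $\tau_{m+1}$ is the pullback of $\tau_1$ by $\varphi^m$, where $\varphi$ classifies $L^p$. If a class is defined modulo Adams filtration $s$, then its pullback by $\varphi$ can be defined modulo filtration $ps$. This produces fibre homotopy equivalences over large skeleta. To compare them with vector bundle isomorphisms we must kill their $\cok J$ coordinates, and we can do so on a fraction of about $(p-1)/p$ of the skeleton. We then apply this to a $p^j$-th power of the relation, which lives on a larger skeleton, and extract a root. The error is annihilated by the powers of $p$ contained in the monomials.

The use of the Adams filtration goes back to Traving \cite[Section 8]{Kr}, and the use of Feshbach's theorem is due to Crowley and Nagy. Hu \cite{Hu} also uses a weight-zero summand at odd primes, and pullback by the squaring map at the prime $2$.

At the prime $2$ our numerical estimates are too weak, and we do not prove the following natural statement.

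\begin{conjecture}\label{conj}
The first conclusion of Theorem \ref{thm:main} holds without assuming \textup{(a)} or \textup{(b)}.
\end{conjecture}

Theorem \ref{thm:odd} reduces this to a $2$-local problem. Section \ref{s:two} also settles it when the $2$-profiles agree and when $2^{n+3}\mid d$.

Section \ref{s:prelim} contains preliminaries. Section \ref{s:chains} studies the map $\varphi$, and Section \ref{s:odd} proves Theorem \ref{thm:odd}. Theorems \ref{thm:main} and \ref{thm:examples} are proved in Sections \ref{s:two} and \ref{s:examples}. Section \ref{s:appendix} is an arithmetic appendix.

\section{Preliminaries}\label{s:prelim}

\subsection{The normal bordism class}

A \emph{twist} over a space $Z$ is an oriented stable spherical fibration $\theta$, shifted to dimension $0$. We write $\Sp^\theta$ for its fibrewise sphere spectrum. For a spectrum $E$, let $E^\theta(Z,Z')$ be the group of homotopy classes of sections of $E\wedge\Sp^\theta$ relative to $Z'$. When $E=\Sp$ we write $\pi^\theta$.

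Classes in $\pi^\theta(Z)$ have a fibrewise degree, and they can be multiplied. A \emph{trivialisation} is a class of degree $1$; it is invertible. If two classes over $\CP^n$ vanish on $\CP^{i-1}$ and $\CP^{j-1}$ respectively, then their product vanishes on $\CP^{i+j-1}$. A class in $\pi^\theta(Z)$ also induces maps of Thom spectra $Z^\xi\to Z^{\xi+\theta}$, which we write as multiplication.

We identify representations of $S^1$ with bundles over $\CP^\infty$. Given $X$, put $W=\bigoplus L^{w_j}$, $V=\bigoplus L^{d_i}$ and $\xi_X=V-W$. Then $X$ is the quotient of the zero set of an equivariant map $S(W)\to V$, so it has a class
\[
[X]\in\pi_{2n}((\CP^\infty)^{\xi_X})=\pi_{2n}((\CP^n)^{\xi_X}).
\]
The integers $p_i$ carry the same information as the power sums $\sum_j d_j^{2i}-\sum_j w_j^{2i}$ with $2i\leq n$.

We use the following facts from \cite{Fu}. We have $[\CP^n,SO]=0$. The restriction $[\CP^\infty,BSO]\to[\CP^n,BSO]$ is onto, and its source is torsion-free. Its target is torsion-free unless $n\equiv1$ mod $4$, when the torsion subgroup is $\Z/2$ and comes from the top cell. In particular, if $X$ and $X'$ have the same Pontryagin classes, then $\xi_X-\xi_{X'}$ has order at most $2$ over $\CP^n$.

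The next lemma is a weighted version of \cite[Theorem 5.19]{C-N}.

\begin{lemma}\label{lem:class}
For each prime $p$ we have $c_b(X)\geq0$, and $p$-locally
\[
[X]=g_X\prod_b\tau_b^{c_b(X)}\cdot[\CP^n],
\]
where $g_X$ is an invertible class of degree $d/p^{\nu_p(d)}$ defined over $\CP^\infty$.
\end{lemma}

\begin{proof}
If $H\subset S^1$ is a non-trivial subgroup, then the polynomial map $W^H\to V^H$ vanishes only at $0$. Hence $\dim W^H\leq\dim V^H$, and so $c_b(X)\geq0$.

For any pair $(W,V)$ satisfying these inequalities, call an equivariant map $f\colon S(W)\to V$ admissible if $S^1$ acts freely on its zero set. The sphere $S(V^H)$ is at least $\dim(S(W^H)/S^1)$-connected. So by equivariant obstruction theory, admissible maps exist and are unique up to admissible homotopy. Transversality on the free part gives a well-defined bordism class $[W,V]$. It is unchanged if the same summand is added to $W$ and $V$.

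Let $g\colon W'\to W$ and $h\colon V\to V'$ be sums of power maps, normalised to preserve norms. Then $hfg$ is admissible, and its equivariant Pontryagin--Thom map is that of $f$ composed with $g$ and $h$. Thus $[W',V']=gh\cdot[W,V]$.

Define $W_p$ and $V_p$ by replacing each weight and degree by its $p$-part. There are power maps $g\colon W_p\to W$ and $h\colon V_p\to V$ of degree prime to $p$, and
\[
g\cdot[W,V]=[W_p,V]=h\cdot[W_p,V_p].
\]
Since all $c_b(X)\geq0$, we can write $W_p=(n+1)L\oplus W_1$ so that there is a sum of power maps $W_1\to V_p$. Its class is $\prod\tau_b^{c_b(X)}$. Finally $[W_p,W_1]=[\CP^n]$, and we take $g_X=h/g$.
\end{proof}

\subsection{The setting for modified surgery}

The homotopy fibre of $X\to\CP^\infty$ is the link of an isolated complete intersection singularity, which is $(n-1)$-connected \cite{Ha}. So for $n\geq3$ the normal $(n-1)$-type of $X$ is $\CP^\infty\times BO\langle n+1\rangle$, with the sum of $\xi_X$ and the universal bundle. If $\xi_X\cong\xi_{X'}$ over $\CP^n$ and $[X]=[X']$, then $X$ and $X'$ have bordant normal $(n-1)$-smoothings in this type.

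\begin{theorem}[{Kreck \cite[Theorem D]{Kr}}]\label{thm:Kreck}
Let $n\geq3$. Two closed simply connected $2n$-manifolds with the same Euler characteristic, the same normal $(n-1)$-type and bordant normal $(n-1)$-smoothings are diffeomorphic, provided that $n$ is odd or one of them splits.
\end{theorem}

\begin{remark}\label{rem:split}
For even $n\geq4$, the primitive lattice is the kernel of $H_n(X)\to H_n(\CP^\infty)$. Its elements are represented by embedded spheres with stably trivial normal bundle. It is therefore even, and its discriminant group is cyclic. If it is indefinite of rank at least $4$, then it contains a hyperbolic plane \cite[Corollary 1.13.5]{Ni}, and $X$ splits by the Whitney trick.
\end{remark}

\subsection{Linear trivialisations}\label{ss:linear}

At each prime there is Sullivan's equivalence
\[
BSO\times\cok J\to G/O;
\]
see \cite[Theorem 5.18]{M-M}. It is the product of a map on each factor. The space $\cok J$ is a retract of $SG$ and maps to $G/O$ through $SG$. The composite $BSO\to G/O\to BSO$ is a rational equivalence. We also need Feshbach's theorem that $[\CP^\infty,\cok J]=0$; see \cite{Fe} and \cite[Theorem 5.28]{C-N}.

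From here to the end of Section \ref{s:odd}, $p$ is odd and $q=2p-2$. Spectra, twists and the spaces $BSO$, $SG$ and $G/O$ are $p$-completed.

\begin{definition}
Let $\theta$ be a twist over $\CP^\infty$. A trivialisation of $\theta$ over $\CP^n$ is \emph{linear} if there is a lift of $\theta$ to $BSO$ over all of $\CP^\infty$ for which it is induced by a vector bundle trivialisation.
\end{definition}

Products, inverses and restrictions of linear trivialisations are linear.

\begin{lemma}\label{lem:linear}
Let $\bar\theta\colon\CP^\infty\to BSO$ lift $\theta$. A trivialisation $u$ over $\CP^n$ is linear if and only if the $\cok J$ coordinate of $(\bar\theta,u)\in[\CP^n,G/O]$ vanishes. If $\theta$ is trivial over $\CP^n$, then it has exactly one linear trivialisation there.
\end{lemma}

\begin{proof}
Two lifts of $\theta$ differ by an element of $[\CP^\infty,G/O]$. So $u$ is linear if and only if $(\bar\theta,u)$ extends over $\CP^\infty$. The $BSO$ coordinate always extends, and by Feshbach's theorem the other coordinate extends only if it is zero.

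Dividing any trivialisation by its $\cok J$ coordinate gives a linear one. The quotient of two linear trivialisations has zero $\cok J$ coordinate and trivial underlying bundle. Its $BSO$ coordinate is therefore torsion, hence zero. As $[\CP^n,SO]=0$, the quotient is $1$.
\end{proof}

\section{The $p$-th power map and the Adams filtration}\label{s:chains}

\subsection{Approximate classes}

To discard the cells whose dimension is not divisible by $q$, we change the base. Let $\mathbb T=K(\Z_p,1)$, as a topological abelian group, and put $Y=B(\mathbb T\rtimes\mu_{p-1})$. The action $(t,c)\cdot z=p^bt+cz$ on $\mathbb T$ defines a $p$-complete circle fibration $S(L^{p^b})$ over $Y$. For a formal sum $V$ of the symbols $L^{p^b}$, let $S(V)\to Y$ be the fibrewise join. Put $Y_k=S(kL)$.

In any $p$-complete theory, the cohomology of $Y$ or $Y_k$ is the $\mu_{p-1}$-invariant part of that of $\CP^\infty$ or $\CP^{k-1}$. In particular, the ordinary cohomology of $Y$, $Y_k$ and $(Y,S(V))$ lies in degrees divisible by $q$.

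Multiplication by $p$ on $\mathbb T$ defines a map $\varphi\colon Y\to Y$. It also defines classes $\tau_b$ over $Y$, of degree $p$ and twist $\xi_b=L^{p^b}-L^{p^{b-1}}$. They restrict to the previous classes over $\CP^\infty$, and $\varphi^*\tau_b=\tau_{b+1}$. We set $\tau_\infty=p$ and $\xi_\infty=0$. Let $\Xi$ be the group of integer combinations of the $\xi_b$. Every $\theta\in\Xi$ lifts to $BSO$ over $Y$, as we see by averaging a lift over $\CP^\infty$.

By \cite{A-W}, the $p$-part of the order of the spherical fibration of $L$ over $\CP^n$ is $p^{o(\lfloor n/(p-1)\rfloor)}$, where $o(0)=0$ and $o(i)=\max_{1\leq j\leq i}(j+\nu_p(j))$. Powers of $L$ are pullbacks of $L$, so
\begin{equation}\label{eq:order}
p^{o(h-1)}\theta\ \text{ is trivial over }Y_{(p-1)h}\quad\text{for all }\theta\in\Xi.
\end{equation}

Let $T_1$ be the fibre of $\Sp\to H\Z_p$. Take a minimal mod $p$ Adams resolution of $T_1$, with cofibrations $T_{t+1}\to T_t\to K_t$. Put $R_t=\Sp/T_t$. Then $R_1=H\Z_p$, and the fibre of $R_{t+1}\to R_t$ is the $H\F_p$-module $K_t$. The vanishing line and the $1$-line of the Adams spectral sequence \cite[Section 3.4]{R} give
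\begin{equation}\label{eq:vanish}
\pi_iT_t=0\ \text{ for }i<qt-2,\qquad\pi_iK_1=0\ \text{ unless }i=qp^j-1\text{ for some }j\geq0.
\end{equation}

For $V\neq0$, let $G^\theta(V,t)$ be the group of homotopy classes of sections of $R_t\wedge\Sp^\theta$ over $Y$ equipped with a lift to $\Sp^\theta$ over $S(V)$. We call $t$ the \emph{height} of such an element, and its image in $\pi^\theta(S(V))$ its \emph{exact part}. The height can be lowered using the maps of the tower.

\begin{lemma}\label{lem:G}
\begin{itemize}
\item[(a)] If $k\leq(p-1)t$, then $G^\theta(kL,t)\to R_t^\theta(Y)$ and $\pi^\theta(Y_k)\to R_t^\theta(Y_k)$ are bijective.
\item[(b)] Any product of $t-1$ of the $\tau_b$, $1\leq b\leq\infty$, kills the classes of degree $0$ in $R_t^\theta(Y)$ and $R_t^\theta(Y_k)$. Elements of $G^\theta(V,t)$ with zero exact part are killed by $p^{t-1}$. For $t\leq2$ all these elements are zero. The group $R^\theta_t(Y)$ contains a class of degree $p^{t-1}$.
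\item[(c)] The restriction $G^\theta(V\oplus L^p,t)\to G^\theta(V\oplus L,t)$ along $\tau_1$ takes every element to one which lifts to height $t+1$. For $t\geq2$ it kills the elements which vanish at height $t-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:vanish}, since $Y_k$ has no cohomology above degree $q(t-1)$.

For (b), filter $R_t$ by $H\Z_p,K_1,\dots,K_{t-1}$. Under the Thom isomorphism each $\tau_b$ acts on $K_i$-cohomology as $p=0$, and the homotopy of $K_1$ lies in odd degrees. An element with zero exact part comes from $R_t^\theta(Y,S(V))$. The obstruction to lifting the Thom class to $R_t$ is likewise killed by $p^{t-1}$.

For (c), the obstruction to lifting and the elements in question come from the cohomology of $(Y,S(V\oplus L^p))$ with coefficients in $K_t$ and $K_{t-1}$ respectively. The restriction multiplies the Thom class of this pair by $p$, so it is zero on these groups.
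\end{proof}

\subsection{Chains}

A \emph{run} of length $k$ starting at height $t$ is a sequence
\[
x_j\in G^\theta(V_j,t+j),\qquad V_j=jL\oplus(k-j)L^p,\qquad0\leq j\leq k,
\]
in which $x_{j+1}$ lifts the restriction of $x_j$. By Lemma \ref{lem:G}\,(c), every $x_0$ starts a run.

\begin{definition}
Given $t,k\geq1$, put $s_m=p^{m-1}(t+k)$ and $k_m=(p-1)s_m$ for $m\geq1$. A \emph{chain} $x$ of twist $\theta$ and type $(t,k)$ consists of a class $x^{(0)}\in\pi^\theta(Y_k)$ and a sequence of runs, as follows.

The first run has length $k$, and it starts at height $t$ with exact part $\varphi^*x^{(0)}$. The $m$-th run has twist $(\varphi^m)^*\theta$ and ends at height $s_m$. By Lemma \ref{lem:G}\,(a), its last term extends uniquely to an element $\hat x_m\in G(k_mL,s_m)$. The next run has length $k_m$ and starts with $\varphi^*\hat x_m$.

The exact part of $\hat x_m$ is denoted by $x^{(m)}$. We call $x^{(0)},x^{(1)},\dots$ the \emph{values} of $x$. They all have the same degree.

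The chain is \emph{sharp} if its terms, including the $\hat x_m$, can be lifted by one in height so that all the relations between consecutive terms still hold. We also use this word for the part of a chain from a given term onwards.
\end{definition}

A class in $R_t^\theta(Y)$ starts a chain of type $(t,(p-1)t)$, whose $m$-th value is defined over $\CP^n$ for $n<t(p-1)p^m$. A class $A\in\pi^\theta(Y)$ gives a sharp chain of any type, with values $(\varphi^m)^*A$.

\begin{lemma}\label{lem:zero}
Let $z$ be a chain with $z^{(0)}=0$. Suppose that some term of its first run vanishes, and that $z$ is sharp from that term onwards. Then all values of $z$ vanish. Terms of height at most $2$ vanish automatically.
\end{lemma}

\begin{proof}
Let $\tilde z_j$ be the lift of $z_j$. The restriction of $\tilde z_j$ is $z_{j+1}$, and it vanishes if $z_j=0$, by Lemma \ref{lem:G}\,(c). Part (a) of that lemma carries the vanishing from each run to the next. The last sentence follows from part (b).
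\end{proof}

\begin{lemma}\label{lem:ops}
\begin{itemize}
\item[(a)] Every class in $\pi^\theta(Y_k)$ with $k=(p-1)h$ starts a chain of type $(1,k)$. If $h$ is not a power of $p$, it also starts one of type $(2,k)$.
\item[(b)] If $k\leq k'$ and $t+k<t'+k'$, then the values of a chain of type $(t',k')$ restrict to the values of a sharp chain of type $(t,k)$.
\item[(c)] Chains of the same type can be multiplied, and added if their twists agree, compatibly with their values.
\item[(d)] For any chain $x$, the chain $px$ is sharp. If $u$ has degree $1$, then there is a chain $u^p$ with values $(u^{(m)})^p$ which is sharp from height $2$ onwards.
\end{itemize}
\end{lemma}

\begin{proof}
(a) At height $1$ we use a multiple of the Thom class. If $h$ is not a power of $p$, then $\pi_{2k-1}R_2=0$ by \eqref{eq:vanish}, so the class extends over $Y_{k+1}$ in $R_2$-cohomology. Pull this extension back to $S((k+1)L^p)$. The obstruction to extending it over $Y$ lies in the $K_1$-cohomology of $(Y,S((k+1)L^p))$. It dies on passing to $(Y,S(L\oplus kL^p))$. This gives the required element of $G(kL^p,2)$.

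(b) In each run, keep only the final steps and the summands which they convert, and lower the heights. There is at least one unit of height to spare.

(c) Let $R'_t$ be the $(t-1)$-st partial totalisation of the cosimplicial ring spectrum $H\Z_p^{\wedge(\bullet+1)}$. These form a tower of commutative ring spectra, and the fibre of $\Sp\to R'_t$ is $T_1^{\wedge t}$ \cite[Proposition 2.14]{M-N-N}. The integral homology of $T_1$ is killed by $p$, so the $T_1^{\wedge t}$ form another Adams resolution of $T_1$. Hence there are maps of towers $R_\bullet\to R'_\bullet\to R_\bullet$ under $\Sp$. We map to $R'_\bullet$, multiply, and map back.

(d) We use the following observation. Suppose that $E'\to E\to F$ is a fibration sequence with a self-map $f$ which is null-homotopic on $F$. A null-homotopy then gives a map $\lambda\colon E\to E'$ whose two composites with $E'\to E$ are both homotopic to $f$. If we have such maps between consecutive heights, natural in the pair $(Y,S(V))$, then applying them to the terms of $x$ shows that $f(x)$ is sharp. This proves the first claim, as $p$ is null on $K_t$.

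For the second claim, let $B_t$ be the fibre of $BSG\to BSL_1R'_t$. A twist together with an element of degree $1$ and height $t$ for the tower $R'_\bullet$ is a map $(Y,S(V))\to(B_t,*)$. There is a fibration sequence of infinite loop spaces $B_{t+1}\to B_t\to BF_t$, where $F_t$ is the fibre of $SL_1R'_{t+1}\to SL_1R'_t$.

Units commute with limits, so $F_t\simeq\Omega^tN_t$, where $N_t$ is the normalised part of $SL_1(H\Z_p^{\wedge(t+1)})$. As a pointed space, $N_t$ is $\Omega^\infty$ of the $H\F_p$-module $H\Z_p\wedge(\Sigma T_1)^{\wedge t}$. For $t\geq2$, multiplication by $p$ on $BF_t\simeq\Omega^{t-1}N_t$ can be computed in a loop coordinate, so it is null-homotopic. Now apply the observation and map back to $R_\bullet$.
\end{proof}

\subsection{The $\cok J$ coordinate of a chain}

\begin{proposition}\label{prop:lin}
Let $\theta\in\Xi$ be trivial over $Y_k$, where $k=(p-1)h$. Let $t=1$, or let $t=2$ with $h$ not a power of $p$. Then there is a chain $u$ of degree $1$, twist $\theta$ and type $(t,k)$ with the following property. If $\sigma$ is a positive integer with
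\[
p\sigma<(p-1)(t+k),
\]
then $u^{(m)}$ is linear over $\CP^n$ whenever $n<(p-1)p^{m-1}\sigma$.
\end{proposition}

\begin{proof}
Fix a lift of $\theta$ to $BSO$ over $Y$, and use its pullbacks by the maps $\varphi^m$. A trivialisation over any space mapping to $Y$ then has a $\cok J$ coordinate. Using $\cok J\subset SG\simeq Q_0S^0$, we regard this coordinate as an untwisted cohomotopy class $\kappa$ of degree $0$.

Choose $u^{(0)}$ with $\kappa=0$, and extend it to a chain $u$. We claim that for $m\geq1$,
\begin{equation}\label{eq:claim}
\kappa(u^{(m)})\ \text{ vanishes in }R_{p^{m-1}\sigma}\text{-cohomology}.
\end{equation}
By Lemmas \ref{lem:G}\,(a) and \ref{lem:linear}, this implies the proposition.

Consider one run $(u_j)$. Let $t_j$ be the height of $u_j$, let $s$ be the final height, and put $\delta=q(s-1)$. Let $E_j\to Y$ be the space of lifts of $u_j$ to the fibrewise sphere spectrum. Its fibre is $\Omega^\infty T_{t_j}$, and it carries a tautological trivialisation. There are compatible maps $S(V_j)\to E_j\to E_{j-1}$, and the classes $\kappa$ on these spaces correspond. The value at the end of the run is pulled back from the last $E_j$. It lives on a space with no cohomology above degree $\delta$, so we may truncate all the $R_i$ above degree $\delta$. The layers of the truncated tower are still $H\F_p$-modules.

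Call the step from $j$ to $j+1$ \emph{good} if $t_j\geq\lfloor s/p\rfloor+2$. We show that for a good step, the map
\begin{equation}\label{eq:step}
(E_j,S(V_{j+1}))\to(E_{j-1},S(V_j))
\end{equation}
is zero on mod $p$ cohomology in degrees at most $\delta$.

If $\pi_iT=0$ for $i<c$, where $c\geq1$, then in degrees below $pc$ the algebra $H^*(\Omega^\infty T;\F_p)$ is generated by stable classes. Indeed, only the layers of weight less than $p$ in the Goodwillie tower of $\Sigma^\infty\Omega^\infty T$ contribute in this range. Their cohomology consists of symmetric powers of $H^*T$, and the tower is multiplicative \cite{A-K}. For $T=T_{t_j-1}$ we may take $c=q(t_j-1)-2$, and then $pc>\delta$ because the step is good.

Comparing a lift of $u_{j-1}$ with $u_j$, and using the Thom isomorphism, gives a map $z\colon E_{j-1}\to\Omega^\infty K_{t_j-1}$ with homotopy fibre $E_j$. On the fibre of $E_{j-1}\to Y$, the image of $z^*$ contains all stable classes. By the Leray--Hirsch argument and the exact sequence of the pair, $H^*(E_{j-1},S(V_j))$ is therefore spanned in degrees at most $\delta$ by two kinds of classes:
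\begin{itemize}
\item classes from $H^*(Y,S(V_j))$, which die as in Lemma \ref{lem:G}\,(c);
\item $H^*(Y)$-multiples of classes from $H^*(\Omega^\infty K_{t_j-1},*)$, which come from $H^*(E_{j-1},E_j)$ and so also die.
\end{itemize}
This proves the assertion about \eqref{eq:step}. The same proof works if we omit from $V_j$ and $V_{j+1}$ some summands not affected by the step.

It follows that at each good step, a null-homotopy of $\kappa$ in $R_i$-cohomology can be improved to one in $R_{i+1}$-cohomology, relative to a given one over the sphere bundle. To begin with, $\kappa$ is null in $R_1$-cohomology.

In the first run, $\kappa$ is null over $S(V_0)$ and there are $s-2-\lfloor s/p\rfloor$ good steps. The hypothesis gives $\sigma\leq s-1-\lfloor s/p\rfloor$. This proves \eqref{eq:claim} for $m=1$.

Now assume \eqref{eq:claim} for $m$, and put $\sigma'=p^{m-1}\sigma$ and $l=(p-1)\sigma'$. In the next run the last $k_m-2$ steps are good. The hypothesis gives $p\sigma'<k_m$, that is,
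\[
(\sigma'-1)+l\leq k_m-2.
\]
Choose a null-homotopy of $\kappa(u^{(m)})$ in $R_{\sigma'}$-cohomology, and pull it back to $S(V_0)$. After the first $\sigma'-1$ good steps it extends over the space of lifts. By \eqref{eq:vanish}, the chosen null-homotopy lifts to the sphere spectrum over $Y_l$. Hence its pullback does so over the sphere bundle of the last $l$ summands. Working relative to this smaller sphere bundle, the last $l$ steps raise $\sigma'$ to $\sigma'+l=p\sigma'$. This completes the induction.
\end{proof}

\section{The odd primes}\label{s:odd}

Fix $m\geq0$ and put $N=(p-1)p^m$. In this section the name of a chain also denotes its $m$-th value, restricted to $\CP^n$. We write $A\doteq B$ if $A=eB$ over $\CP^n$ for a linear trivialisation $e$.

\subsection{Two basic relations}

\begin{proposition}\label{prop:r0}
Let $n<N$. For each $\theta\in\Xi$ there is a chain $u$ of degree $1$, twist $\theta$ and type $(1,p-1)$ such that $pu=pe$ with $e$ linear. Moreover $\tau_{m+1}\doteq p$.
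\end{proposition}

\begin{proof}
Take $u$ from Proposition \ref{prop:lin} with $h=t=\sigma=1$, and write $u=e(1+y)$ with $e$ linear. Then $y$ vanishes on $\CP^i$ for $i<N/p$, so $y^p=0$.

By \eqref{eq:order}, we can also apply Proposition \ref{prop:lin} to $p\theta$, with $h=2$ and $t=1$. We may take $\sigma=p$, as $p^2<(p-1)(2p-1)$. This gives a chain $u'$ which is linear over $\CP^n$.

Restrict $u'$ to type $(1,p-1)$. The chain $u^p-u'$ has initial value zero and is sharp from height $2$ onwards, by Lemma \ref{lem:ops}. So $u^p=u'$ by Lemma \ref{lem:zero}, and $(1+y)^p=1$ by Lemma \ref{lem:linear}. Since $y^p=0$, the difference $(1+y)^p-1$ is $py$ times a unit. Hence $py=0$.

For $\theta=\xi_1$, Lemma \ref{lem:zero} also applies to the sharp chain $\tau_1-pu$. It gives $\tau_{m+1}=pu=pe$.
\end{proof}

\begin{proposition}\label{prop:r1}
Let $n<2N$. There is a chain $u$ of degree $1$, twist $p\xi_1$ and type $(2,q)$ such that $u=e(1+y)$, where $e$ is linear and $y^2=p^py=0$. Moreover $\tau_{m+1}^p\doteq p^p$.
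\end{proposition}

\begin{proof}
Take $u$ from Proposition \ref{prop:lin} with $h=t=2$ and $\sigma=p$. Then $y$ vanishes on $\CP^{N-1}$, so $y^2=0$.

As $o(p+1)=p+1$, the same proposition applies to $p^{p+1}\xi_1$ with $h=p+2$ and $t=1$. We may take $\sigma=2p$, as $2p^2<(p-1)(p^2+p-1)$. This gives a chain $u'$ which is linear over $\CP^n$.

The chains $u^{p^p}-u'$ and $\tau_1^p-p^pu$ of type $(2,q)$ are sharp. Their initial values vanish by Lemma \ref{lem:G}\,(a) and (b), so all their values vanish. The first gives $p^py=0$. The second then gives $\tau_{m+1}^p=p^pe$.
\end{proof}

\subsection{Longer relations}

\begin{proposition}\label{prop:r2}
Let $A$ and $B$ be products of $M>0$ of the classes $\tau_b$, $1\leq b\leq\infty$, and let $\zeta$ be the twist of $A$ minus that of $B$. Suppose that $(\varphi^m)^*\zeta$ is trivial over $\CP^n$ and that $r=\lfloor n/N\rfloor\geq2$. Then $(\varphi^m)^*A\doteq(\varphi^m)^*B$ in each of the following cases:
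\begin{itemize}
\item[(i)] $M\geq r^2+7r+2$;
\item[(ii)] $p=3$, $r=3$ and $M\geq27$;
\item[(iii)] $p=3$, $r=2$, $A=\tau_1^M$, $B=3^M$ and $9\mid M$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $s=r+1$, and choose integers according to the table.
\[
\begin{array}{c|cccc}
&t&h&j&\nu\\\hline
\text{(i)}&1&3s&4s-1&s\\
\text{(ii)}&1&9&8&4\\
\text{(iii)}&2&6&3&2
\end{array}
\]
Let $P=p^j$. Since $o(3s-1)\leq4s-1$, and $o(8)=8$ and $o(5)=5$ for $p=3$, the twist $P\zeta$ is trivial over $Y_{(p-1)h}$. In each case we also have
\begin{equation}\label{eq:ineq}
p^2s<(p-1)(t+(p-1)h)\qquad\text{and}\qquad M\geq(\nu+1)r+j+\nu-2.
\end{equation}
By Proposition \ref{prop:lin} with $\sigma=ps$, there is a chain $u'$ of twist $P\zeta$ which is linear over $\CP^n$. Thus $u'=e^P$, where $e$ is the linear trivialisation of $(\varphi^m)^*\zeta$.

For each $\theta\in\Xi$ choose a class of degree $p^r$ in $R_s^\theta(Y)$, and let $v(\theta)$ be a chain of type $(s,(p-1)s)$ which it starts. If $\theta_A$ and $\theta_B$ are the twists of $A$ and $B$, then
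\begin{gather}
(\varphi^m)^*A=p^{M-r}v(\theta_A),\qquad(\varphi^m)^*B=p^{M-r}v(\theta_B),\label{eq:v1}\\
p^r\bigl(v(\zeta)v(\theta)-p^rv(\theta+\zeta)\bigr)=0,\label{eq:v2}\\
p^{2r}\bigl(u'v(\theta)-v(\theta+P\zeta)\bigr)=0.\label{eq:v3}
\end{gather}
In each equation the difference of the two sides is a sharp chain. By Lemma \ref{lem:zero} it is enough to check its initial value and first term, for which we use Lemma \ref{lem:G}\,(a) and (b).

For \eqref{eq:v1}, write $A=A_1A_2$, where $A_1$ has $r$ factors. As $M\geq3r$, in $R_s$-cohomology of $Y$ we have
\[
A_1A_2=p^{M-2r}A_1v(\theta_{A_2})=p^{M-r}v(\theta_A).
\]
The same argument applies to $B$. In \eqref{eq:v2}, the bracket is started by a class of degree $0$ over $Y$, which is killed by $p^r$. In \eqref{eq:v3}, one factor $p^r$ kills the initial value, and the other then kills the first term.

Now put
\[
v_i=e^{-i}v(\theta_B+i\zeta),\qquad y=e^{-1}v(\zeta)-p^r,\qquad(Dv)_i=v_{i+1}-v_i.
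\]
We claim that $y^{\nu-1}Dv=0$. Over $\CP^{N-1}$, Lemma \ref{lem:zero} shows that $v(\theta)=p^ru$, with $u$ as in Proposition \ref{prop:r0}. So there $v(\theta)$ is $p^r$ times a linear trivialisation. Hence $y$ and $Dv$ vanish on $\CP^{N-1}$, which proves the claim when $\nu=s$. In case (iii) the relevant twists have the form $9i\xi_1$. Over $\CP^{2N-1}$, Lemma \ref{lem:zero} gives $v(9i\xi_1)=9u^{3i}$, with $u$ as in Proposition \ref{prop:r1}. By that proposition, this is $9$ times a linear trivialisation. So $y$ and $Dv$ vanish on $\CP^{2N-1}$, and the claim follows.

Equation \eqref{eq:v2} says that $p^{2r}Dv=p^ryv$. Therefore $p^{\nu r}D^\nu v=p^ry^{\nu-1}Dv=0$. By \eqref{eq:v3}, the sequence $p^{\nu r}v$ has period $P$. So $p^{\nu r}Dv$ is annihilated both by $D^{\nu-1}$ and by
\[
\frac{(1+D)^P-1}{D}=\sum_{i\geq0}\binom{P}{i+1}D^i=P\cdot\Psi(D/p).
\]
Here $\Psi$ has constant term $1$ and coefficients in $\Z_p$, because $\nu_p(i+1)\leq i$. Modulo $D^{\nu-1}$, the series $p^{\nu-2}\Psi(D/p)^{-1}$ has integral coefficients. It follows that $p^{\nu r+j+\nu-2}Dv=0$. By \eqref{eq:ineq} we get $p^{M-r}(v_1-v_0)=0$, and \eqref{eq:v1} completes the proof.
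\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
The bundles $\xi_X$ and $\xi_{X'}$ are $p$-locally isomorphic over $\CP^n$ by Section \ref{s:prelim}, and the isomorphism is a linear trivialisation of their difference. The class $g_X/g_{X'}$ has degree $1$ and is defined over $\CP^\infty$, so multiplication by it preserves linearity. The bordism group is finitely generated, so we may work $p$-adically. By Lemmas \ref{lem:class} and \ref{lem:linear}, it therefore suffices to prove that
\[
\prod\tau_b^{c_b(X)}\doteq\prod\tau_b^{c_b(X')}.
\]
The difference of the twists of these monomials is trivial over $\CP^n$.

We may assume that the profiles differ. Let $a=m+1$ be the first index where they do, and put $r=\lfloor n/N\rfloor$ and $\Delta=|c_a(X)-c_a(X')|$. After removing common factors, the monomials become $(\varphi^m)^*A$ and $(\varphi^m)^*B$. These have the same number $M\geq\Delta$ of factors. By Lemma \ref{lem:arith},
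\[
\nu_p(\Delta)\geq\min\bigl(r,\ r+1-\lfloor(r+1)/p\rfloor\bigr).
\]

If $r<p$, then Proposition \ref{prop:r0} allows us to replace each $\tau_b$ with $b>a$ by $p$. It then remains to show that $\tau_a^\Delta\doteq p^\Delta$, where $p^r\mid\Delta$. For $r=0$ and $r=1$ this follows from Propositions \ref{prop:r0} and \ref{prop:r1}. For $(p,r)=(3,2)$ it is Proposition \ref{prop:r2}\,(iii).

If $(p,r)=(3,3)$, then $M\geq27$ and case (ii) applies. In all remaining cases $r\geq2$ and $M\geq p^{\lceil2(r+1)/3\rceil}\geq r^2+7r+2$, so case (i) applies.
\end{proof}

\section{The prime $2$}\label{s:two}

In this section $n\geq3$, and $X$ and $X'$ have the same total degree $d$ and the same Pontryagin classes.

\subsection{Equal profiles}

At the prime $2$, the map $BSO\to G/O$ of Section \ref{ss:linear} lifts $\psi^3-1$. Its composite with the $KO$-orientation $G/O\to BSO^\otimes$ is an equivalence \cite[Chapter 5]{M-M}.

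Suppose that $n\equiv1$ mod $4$. The generator of $\pi_{2n-1}BSO=\Z/2$ is killed by $\psi^3-1$, so its image in $G/O$ lifts to a class $\epsilon'\in\pi_{2n-1}\Sp$. Then $\epsilon=\epsilon'\eta$ lifts the image of the generator of $\pi_{2n}BSO$. It has order $2$ and is non-zero in $KO_{2n}$.

The following argument is that of \cite[Lemma 2.3]{Hu}, except that we keep track of the term on the top cell.

\begin{proposition}\label{prop:equal}
Suppose that the $2$-profiles of $X$ and $X'$ agree. Then there is a unique $\beta\in[\CP^\infty,BSO_{(2)}]$ with $(\psi^3-1)\beta=\xi_X-\xi_{X'}$, and $\xi_X\cong\xi_{X'}$ over $\CP^n$. If $\beta$ vanishes on $\CP^n$, then $[X]=[X']$. Otherwise $n\equiv1$ mod $4$, and $[X]-[X']$ is $d\epsilon$ on the bottom cell.
\end{proposition}

\begin{proof}
The quotient $g_X/g_{X'}$ defines a class in $[\CP^\infty,(G/O)_{(2)}]$. By Feshbach's theorem it has coordinates $(\beta,0)$. The class $\beta$ solves the stated equation, and it is the only solution since the group is torsion-free.

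Over $\CP^n$ the class $\beta$ is torsion. So it is either zero, or $n\equiv1$ mod $4$ and it is pulled back from the generator of $\pi_{2n}BSO$ by the collapse map $c\colon\CP^n\to S^{2n}$. In both cases the bundles are isomorphic over $\CP^n$. Under this isomorphism $g_X/g_{X'}$ becomes $1$ or $1+c^*\epsilon$ respectively. Lemma \ref{lem:class} now gives the result at $2$, and Theorem \ref{thm:odd} gives it at the odd primes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(a)]
If $d$ is odd, then both $2$-profiles are zero. We use only that they agree. If $[X]=[X']$, then Theorem \ref{thm:Kreck} gives a diffeomorphism.

Otherwise $n\equiv1$ mod $4$, $d$ is odd, and the difference is $\epsilon$ on the bottom cell. The manifolds are then spin, since in the non-spin case $\eta$ dies on that cell. Hence $\alpha(X)\neq\alpha(X')$, and they are not diffeomorphic. The Kervaire invariant vanishes in dimension $2n$ \cite{B-P}, so $\epsilon$ is represented by a homotopy sphere $\Sigma$. By Theorem \ref{thm:Kreck}, $X$ is diffeomorphic to $X'\sharp\Sigma$ and thus homeomorphic to $X'$.
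\end{proof}

\subsection{Odd weights}

We first record a version of the argument of Kreck and Traving; compare \cite[Proposition 3.5]{Hu}.

\begin{lemma}\label{lem:KT}
If $2^{n+3}\mid d$, then $X$ and $X'$ have bordant normal $(n-1)$-smoothings.
\end{lemma}

\begin{proof}
Consider a finite spectrum with cells in even dimensions between $0$ and $2n$. By the Adams vanishing line \cite[Theorem 3.4.5]{R}, a class in its $\pi_{2n}$ vanishes $2$-locally if it has zero Hurewicz image and Adams filtration at least $n+2$. By Lemma \ref{lem:class}, $[X]$ and $[X']$ have filtration at least $n+3$. Together with Theorem \ref{thm:odd}, this settles the case where the bundles are isomorphic over $\CP^n$.

Otherwise $n\equiv1$ mod $4$, and the bundles differ by the generator $\omega$ of $\pi_{2n}BSO$. Give $Z=\CP^n\vee S^{2n}$ the bundle $\xi_X\vee\omega$. Map $X$ to $Z$ using the inclusion of $\CP^n$, and $X'$ using the pinch map. Let $y$ be the bordism class of a map $S^{2n}\to S^{2n}$ of degree $2$.

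The class $[X']-[X]-(d/2)y$ has zero Hurewicz image and filtration at least $n+2$, so it vanishes at $2$. At odd primes the extra cell splits off, and the class vanishes by Theorem \ref{thm:odd}. Now map $Z$ to $\CP^\infty\times BO\langle n+1\rangle$. Since $2\omega=0$, the class $y$ becomes a framed standard sphere, which bounds because $\pi_{2n}SO=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(b)]
We use the following result of Hu \cite[Theorem 1.4(2), Lemma 3.4 and Proposition 3.5]{Hu}. Consider two ordinary complete intersections of dimension $n\geq3$ with the same total degree and Pontryagin classes. If their bundles $\xi$ are isomorphic over $\CP^n$, then their normal bordism classes agree $2$-locally. If not, then their numbers of even degrees differ by a non-zero multiple of $2^{n-1}$, and $n\equiv1$ mod $4$.

Let $X_1$ be the ordinary complete intersection whose multidegree consists of the degrees of $X$ and the weights of $X'$. Define $X'_1$ symmetrically. These have the same total degree and Pontryagin classes, and $\xi_{X_1}-\xi_{X'_1}=\xi_X-\xi_{X'}$. Let $g$ be the product of the power maps $L\to L^w$ over all weights $w$ of $X$ and $X'$. It is $2$-locally invertible. The proof of Lemma \ref{lem:class} gives $[X_1]=g\cdot[X]$ and $[X'_1]=g\cdot[X']$.

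If the bundles are isomorphic over $\CP^n$, then Hu's result and Theorem \ref{thm:odd} give $[X]=[X']$. If not, then $\nu_2(d)\geq2^{n-1}\geq n+3$, and Lemma \ref{lem:KT} applies. In both cases $X$ and $X'$ are diffeomorphic by Theorem \ref{thm:Kreck}.
\end{proof}

\section{Pairs distinguished by the $\alpha$-invariant}\label{s:examples}

Let $n\equiv1$ mod $4$ and $n\geq5$. For a list $w=(w_1,\dots,w_k)$ of positive integers, define $X(w)$ by the equations $y_i^3=g_i(x_0,\dots,x_n)$. Here the $x_j$ have weight $1$, $y_i$ has weight $w_i$, and $g_i$ is a general form of degree $3w_i$. This is a weighted complete intersection of total degree $3^k$, with total Chern class
\[
(1+x)^{n+1}\prod_i\frac{1+w_ix}{1+3w_ix}.
\]
It is spin, since its first Chern class is even.

\begin{proof}[Proof of Theorem \ref{thm:examples}]
For lists $w$ and $w'$ of equal length, put $F(z)=\sum_jz^{w_j}-\sum_jz^{w'_j}$ and $m_i=\sum_jw_j^i-\sum_jw_j'^{\,i}$. The quotient of the total Chern classes is
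\[
Q(F)=\exp\Bigl(\sum_{i\geq1}(-1)^i(3^i-1)m_ix^i/i\Bigr).
\]
Modulo $x^{n+1}$ it depends only on $F$ modulo $(z-1)^{n+1}$. We work with these moduli from now on. Choose $F_1\in z\Z[z]$ with
\[
F_1\equiv(z-z^{-1})(z+z^{-1}-2)^{(n-3)/2}.
\]
Then $Q(F_1)=1+ax^{n-2}+bx^n$ and $Q((z-1)^n)=1+cx^n$, where
\[
a=-2(3^{n-2}-1)(n-3)!,\qquad b\in\Z,\qquad c=-(3^n-1)(n-1)!.
\]
Since $4\mid n-1$, we have $\nu_2(2a)\leq\nu_2(c)$.

Write $\gamma x^2$ for the second Chern class of $X(w')$, and put $E=a\gamma+b$. Suppose that
\begin{equation}\label{eq:F}
F\equiv\lambda F_1+\lambda'(z-1)^n,\qquad\lambda E+\lambda'c=0,\qquad\lambda'\text{ is odd}.
\end{equation}
Then $m_i=0$ for even $i<n$, so the Pontryagin classes agree. As $2(n-2)>n$, the top Chern classes differ by $(\lambda E+\lambda'c)x^n=0$. Thus the Sullivan data agree.

The class $\beta$ of Proposition \ref{prop:equal} is the realification of $F(L)$. Over $\CP^n$ the realification of $F_1(L)$ is zero. That of $(L-1)^n$ is the non-zero torsion class, since $\pi_{2n}BU\to\pi_{2n}BO$ is onto. So the bordism classes differ by $\epsilon$, and $\alpha(X(w))\neq\alpha(X(w'))$.

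It remains to solve \eqref{eq:F}. For $j\geq0$ write $j=j_1+\dots+j_n$ with $0\leq j_i\leq\lceil j/n\rceil$, and put
\[
G_j=z\prod_i(z^{2^{j_i}}-1)\equiv2^j(z-1)^n.
\]
For a polynomial $G$, let $|G|$ be obtained by taking absolute values of the coefficients. Given a large $J$, define $w'$ by
\[
\sum_iz^{w'_i}=|cF_1|+|G_0|+\dots+|G_J|.
\]
Appending an entry $1$ to $w'$ changes $\gamma$ by $2$ mod $4$. After doing so if necessary, we have $\nu_2(E)\leq\nu_2(2a)\leq\nu_2(c)$.

Put $\lambda=c/2^{\nu_2(E)}$ and $\lambda'=-E/2^{\nu_2(E)}$. The entries of $w'$ have sum $O(2^{J/n})$, so $E=O(2^{2J/n})$. Hence $|\lambda'|<2^J$ for large $J$. Let $F=\lambda F_1\pm\sum G_j$, where the sum runs over the binary digits of $|\lambda'|$ and the sign is that of $\lambda'$. Then $F+\sum z^{w'_i}$ has non-negative coefficients, so it defines a list $w$ satisfying \eqref{eq:F}.

The total degree tends to infinity with $J$, and each pair is homeomorphic by Theorem \ref{thm:main}.
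\end{proof}

\section{Appendix: The first difference between two profiles}\label{s:appendix}

The following lemma is a weak form of \cite[Theorem 1.3]{Hu}. We give a short independent proof.

\begin{lemma}\label{lem:arith}
Let $p$ be odd, and let $X$ and $X'$ have the same total degree and Pontryagin classes. Put $\Delta_b=c_b(X)-c_b(X')$, and suppose that $a$ is the least index with $\Delta_a\neq0$. Let $N=(p-1)p^{a-1}$, $r=\lfloor n/N\rfloor$ and $\rho=\lfloor(r+1)/p\rfloor$. Then $\nu_p(\Delta_a)\geq\min(r,r+1-\rho)$.
\end{lemma}

\begin{proof}
We may assume that $r\geq1$. Put $z=1+y$ and $[w]=(z^w-1)/(wy)$. Modulo $y^{n+1}$, and up to a half-integral power of $z$, the series $\prod[d_i]/\prod[w_j]$ is determined by the Pontryagin classes; to see this, substitute $z=e^x$. Factoring into cyclotomic polynomials, we deduce that $\prod_b(\Phi_{p^b}(z)/p)^{\Delta_b}$ agrees modulo $y^{n+1}$ with a series in $1+y\Z_p[[y]]$.

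Let $1+\pi_b$ be a primitive $p^b$-th root of unity, and put $g_i=\sum_b\Delta_b\Tr(\pi_b^{-i})$. Up to sign these are the coefficients of the logarithmic derivative of the product. So for $i\leq n$ they lie in $\Z_p$, and they satisfy Dwork's congruences $g_i\equiv g_{i/p}$ mod $p^{\nu_p(i)}$ when $p\mid i$. Hence
\begin{equation}\label{eq:Dwork}
\nu_p(g_{rN}-g_{rN/p})\geq a-1,
\end{equation}
where the second term is omitted if $a=1$.

The formula for the different gives
\[
\Tr(\pi_b^i\Z_p[\pi_b])=p^f\Z_p,\qquad f=b+\Bigl\lfloor\frac{i-p^{b-1}}{(p-1)p^{b-1}}\Bigr\rfloor.
\]
So the terms of \eqref{eq:Dwork} with $b>a$ have valuation at least $a-\rho$. Likewise $\Tr(\pi_a^{-rN/p})$ has valuation at least $a-1-\rho$, which exceeds $a-1-r$.

For compatible choices of roots we have $\pi_1\equiv\pi_a^{p^{a-1}}$ mod $p$. Also $-\pi_1^{p-1}/p\equiv1$ mod $\pi_1$. Therefore $\pi_a^N=-pu$ with $u\equiv1$ mod $\pi_a^{p^{a-1}}$. It follows that $\Tr(u^{-r})\equiv N$ mod $p^a$, so $\Tr(\pi_a^{-rN})$ has valuation exactly $a-1-r$. Now \eqref{eq:Dwork} gives $\nu_p(\Delta_a)+a-1-r\geq\min(a-1,a-\rho)$.
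\end{proof}

\begin{thebibliography}{M-N-N}
\bibitem[A-W]{A-W} J.~F. Adams and G. Walker, \emph{On complex Stiefel manifolds}, Proc. Cambridge Philos. Soc. \textbf{61} (1965), 81--103.

\bibitem[A-K]{A-K} S.~T. Ahearn and N.~J. Kuhn, \emph{Product and other fine structure in polynomial resolutions of mapping spaces}, Algebr. Geom. Topol. \textbf{2} (2002), 591--647.

\bibitem[Ba]{Ba} D. Baraglia, \emph{The alpha invariant of complete intersections}, arXiv:2002.06750.

\bibitem[B-P]{B-P} E.~H. Brown and F.~P. Peterson, \emph{The Kervaire invariant of $(8k+2)$-manifolds}, Amer. J. Math. \textbf{88} (1966), 815--826.

\bibitem[C-N]{C-N} D. Crowley and Cs. Nagy, \emph{The smooth classification of $4$-dimensional complete intersections}, Geom. Topol. \textbf{29} (2025), 269--311.

\bibitem[F-K]{F-K} F. Fang and S. Klaus, \emph{Topological classification of $4$-dimensional complete intersections}, Manuscripta Math. \textbf{90} (1996), 139--147.

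\bibitem[Fe]{Fe} M. Feshbach, \emph{Essential maps exist from $BU$ to $\mathrm{coker}\,J$}, Proc. Amer. Math. Soc. \textbf{97} (1986), 539--545.

\bibitem[Fu]{Fu} M. Fujii, \emph{$K_O$-groups of projective spaces}, Osaka J. Math. \textbf{4} (1967), 141--149.

\bibitem[Ha]{Ha} H. Hamm, \emph{Lokale topologische Eigenschaften komplexer R\"aume}, Math. Ann. \textbf{191} (1971), 235--252.

\bibitem[Hi]{Hi} N. Hitchin, \emph{Harmonic spinors}, Adv. Math. \textbf{14} (1974), 1--55.

\bibitem[Hu]{Hu} W. Hu, \emph{The smooth classification of complex complete intersections}, arXiv:2612.25857.

\bibitem[Kr]{Kr} M. Kreck, \emph{Surgery and duality}, Ann. of Math. \textbf{149} (1999), 707--754.

\bibitem[M-M]{M-M} I. Madsen and R.~J. Milgram, \emph{The classifying spaces for surgery and cobordism of manifolds}, Ann. of Math. Stud. 92, Princeton University Press, 1979.

\bibitem[M-N-N]{M-N-N} A. Mathew, N. Naumann and J. Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017), 994--1084.

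\bibitem[Ni]{Ni} V.~V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem[R]{R} D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, second edition, AMS Chelsea, 2004.

\bibitem[Sh]{Sh} W. Shen, \emph{The smooth classification of complete intersections in low dimensions}, arXiv:2612.04398.

\bibitem[St]{St} S. Stolz, \emph{Simply connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{136} (1992), 511--540.
\end{thebibliography}

\end{document}
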